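\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\leL}{\le_{\Lambda}}
\newcommand{\wt}{\widetilde}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bf A short proof of convex ordering for stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jourdain and Pag\`es found conditions under which the solutions of two stochastic Volterra
equations are ordered for the convex, increasing convex or decreasing convex order on path space.
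We give a short self-contained proof of their theorem. It uses one Euler scheme, in which only the
state variable is frozen, and needs its convergence only at fixed times. This convergence follows
from the usual contraction estimate, and a change of probability takes care of starting values that
are merely integrable. The three orders are treated together. The proof also shows that neither
time regularity of the coefficients nor any assumption on discretized kernels is needed.
\end{abstract}

\section*{Introduction}

Stochastic Volterra equations
\[
X_t=X_0+\int_0^tK_1(t,s)b(s,X_s)\,ds+\int_0^tK_2(t,s)\sigma(s,X_s)\,dW_s
\]
have been studied since the work of Berger and Mizel~\cite{BM} and Protter~\cite{Pro}. Kernels that
blow up on the diagonal, such as $(t-s)^{H-1/2}$ with $0<H<1/2$, are covered by the well-posedness
theory of Zhang~\cite{Zh} and are widely used in rough volatility models~\cite{GJR}. With such
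kernels one loses both the Markov and the semimartingale property.

\smallskip
The comparison of diffusions for the convex order begins with Hajek~\cite{Haj}; see~\cite{BR} for
semimartingales, and~\cite{BLU} for a recent elementary approach to one-dimensional martingale
diffusions at a fixed time. Pag\`es~\cite{Pag} compared convex functionals of the whole path by
working on Euler schemes and passing to the limit. Jourdain and Pag\`es~\cite[Theorem~1.11]{JP}
extended this to Volterra equations. For example, let $X$ and $Y$ solve scalar equations without
drift, with the kernel $(t-s)^{H-1/2}$ and Lipschitz diffusion coefficients $\sigma$ and
$\wt\sigma$. Suppose that $|\sigma|\le|\wt\sigma|$, that one of these two functions is convex, and
that $X_0$ and $Y_0$ are integrable and in convex order. Then $\E F(X)\le\E F(Y)$ for every lower
semi-continuous (l.s.c.) convex functional $F$ on continuous paths.

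\smallskip
The only proof of that theorem known to us is the original one, and it is long. There are two sets
of hypotheses, each with its own Euler scheme. Both schemes are shown to converge in supremum norm,
using the Garsia--Rodemich--Rumsey lemma and the results of~\cite{RTY}. These estimates require high
moments of $X_0$. To reach $X_0\in L^1$, a continuous flow is constructed and the solution is
represented as a functional of $(X_0,W)$, a route also taken in the recent paper~\cite{GP1}.
Finally, the convex and increasing convex orders are handled by separate inductions. Four
observations make these steps unnecessary.

\smallskip\noindent
-- Both sets of hypotheses imply the same pointwise inequality for almost every time. This is enough
for a scheme that freezes the state variable and nothing else, and the error of that scheme is
bounded in two lines by the contraction estimate for the equation.

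\smallskip\noindent
-- Under the probability $\Q\propto(1+|X_0|)^{1-p}\,\P$ the equation is unchanged, $X_0$ belongs to
$L^p(\Q)$, and $L^p(\Q)$ embeds in $L^1(\P)$. No flow is needed.

\smallskip\noindent
-- It suffices to test against finite maxima of affine functionals. For these, convergence at fixed
times is enough.

\smallskip\noindent
-- The three orders correspond to the cones $\{0\}$, $\R_+$ and $\R_-$. A single inequality
propagates convexity and monotonicity for any cone.

\smallskip
Two ideas are kept from earlier work. The Markovian lift of the scheme is the companion process
of~\cite{JP}. The step-by-step Gaussian comparison comes from~\cite{Pag,JPa,JP}, and the matrix
convexity condition from~\cite{JPa}. Exponentially weighted norms go back to Bielecki~\cite{Bie}
(see~\cite{GP2} for Volterra equations), and weighting by a function of $X_0$ is a familiar
localization device; what matters here is the exponent $1-p$. No result of~\cite{JP}, and no outside
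result on Volterra equations, is used below. We do not recover the convergence rates of~\cite{JP},
which have their own numerical interest.

\smallskip
Section~\ref{s:1} states the results. Section~\ref{s:2} compares the schemes and Section~\ref{s:3}
passes to the limit. Appendix~\ref{s:A} contains the estimates on the equation.

\medskip\noindent
{\sc Notation.} $\bullet$ $A^*$ is the transpose of $A$, and $\mathcal O(q)$ is the orthogonal
group. For symmetric matrices, $S\le S'$ means that $S'-S$ is positive semi-definite. The Kronecker
product $S\otimes S'$ is the block matrix $(S_{il}S')_{i,l}$.

\smallskip\noindent
$\bullet$ $\C=\C([0,T],\R^d)$ carries the norm $\|\cdot\|_{\sup}$. The norm of $L^i([0,T],ds)$ is
written $|\cdot|_{L^i}$.

\smallskip\noindent
$\bullet$ $\Lambda$ is a closed convex cone of $\R^d$, and $x\leL y$ means $y-x\in\Lambda$. This
relation extends componentwise to $(\R^d)^{n+1}$ and pointwise to paths. A real function $f$ is
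{\em $\Lambda$-increasing} if $x\leL y$ implies $f(x)\le f(y)$.

\section{Convex ordering of Volterra processes: statements}\label{s:1}

\subsection{Volterra processes and a semi-discrete Euler scheme}

Let $(\Omega,\mathcal A,(\F_t)_{t\in[0,T]},\P)$ satisfy the usual conditions. Let $W$ be a
$q$-dimensional $(\F_t)$-Brownian motion and $X_0$ an $\F_0$-measurable vector of $\R^d$. Consider
\begin{equation}\label{eq:X}
X_t=X_0+\int_0^tK_1(t,s)b(s,X_s)\,ds+\int_0^tK_2(t,s)\sigma(s,X_s)\,dW_s,\qquad t\in[0,T].
\end{equation}
Here $b:[0,T]\times\R^d\to\R^d$, $\sigma:[0,T]\times\R^d\to\R^{d\times q}$ and
$K_1,K_2:[0,T]^2\to\R_+$ are Borel, and $K_i(t,s)=0$ for $s\ge t$. A {\em solution} is a continuous
adapted process satisfying~\eqref{eq:X} a.s.\ for each $t$. The {\em standing assumptions} are that
$X_0\in L^1(\P)$ and that, for some $\beta>1$, $\theta\in(0,1]$ and finite $\kappa$, $L$,
\begin{align*}
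(\mathcal K^{int}_\beta)\qquad&\sup_{t\le T}\int_0^t\Big(K_1(t,s)^{\frac{2\beta}{\beta+1}}
+K_2(t,s)^{2\beta}\Big)ds<+\infty,\\
(\mathcal K^{cont}_\theta)\qquad&\Big(\int_0^t|K_i(t',s)-K_i(t,s)|^i\,ds\Big)^{1/i}
\le\kappa(t'-t)^\theta\quad\text{for }0\le t\le t'\le T,\ i=1,2,\\
(\mathcal Lip)\qquad&b(s,\cdot),\ \sigma(s,\cdot)\text{ are $L$-Lipschitz and }
|b(s,0)|+|\sigma(s,0)|\le L\quad\text{for all }s.
\end{align*}

\noindent$\rhd$ {\em The scheme}. Fix $n\ge1$ and set $t_k=kT/n$. Let $\underline t$ be the largest
$t_k\le t$. The step process $\bar X=\bar X^n$ is defined by
\begin{equation}\label{eq:scheme}
\bar X_t=X_0+\int_0^{\underline t}K_1(\underline t,s)b(s,\bar X_s)\,ds
+\int_0^{\underline t}K_2(\underline t,s)\sigma(s,\bar X_s)\,dW_s .
\end{equation}
This is an explicit recursion, since it gives $\bar X_{t_k}$ in terms of
$\bar X_{t_0},\dots,\bar X_{t_{k-1}}$. The variable $s$ is discretized neither in the kernels nor in
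the coefficients.

\begin{Proposition}\label{p:approx}
Under the standing assumptions, \eqref{eq:X} has a unique solution $X$. Moreover,
\[
\E\|X\|_{\sup}<+\infty\qquad\text{and}\qquad
\lim_{n\to\infty}\ \sup_{t\le T}\E|X_t-\bar X^n_t|=0 .
\]
If $X_0$ is deterministic, then $\|X\|_{\sup}$ has moments of all orders.
\end{Proposition}
The proof is given in Appendix~\ref{s:A}.

\subsection{Convex orders for random vectors and for paths}

\begin{Definition}
Let $U,U'$ be integrable random elements, both of $\R^d$ or both of $\C$. We write
$U\preceq_\Lambda U'$ if $\E F(U)\le\E F(U')$ for every real-valued, l.s.c., convex,
$\Lambda$-increasing $F$.
\end{Definition}
Such an $F$ has a continuous affine minorant, so both expectations exist in $(-\infty,+\infty]$. The
cone $\Lambda=\{0\}$ gives the convex order $\preceq_{cvx}$. When $d=1$, the cones $\R_+$ and $\R_-$
give the increasing and decreasing convex orders $\preceq_{icv}$ and $\preceq_{dcv}$.

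\begin{Lemma}\label{l:test}
Every l.s.c., convex, $\Lambda$-increasing $F:\C\to\R$ is the pointwise non-decreasing limit of
functionals
\begin{equation}\label{eq:Fm}
F_m(x)=\max_{1\le j\le m}\Big(c_j+\int_{[0,T]}\langle x_t,\mu_j(dt)\rangle\Big),
\end{equation}
where $c_j\in\R$ and the $\mu_j$ are finite $\R^d$-valued measures such that
$\langle u,\mu_j\rangle$ is a non-negative measure for every $u\in\Lambda$.
\end{Lemma}
{\bf Proof.} By the Hahn--Banach theorem, $F$ is the supremum of its continuous affine minorants
$\ell$. Countably many of them suffice: for each rational $c$, the set $\{F>c\}$ is the union of the
open sets $\{\ell>c\}$, and $\C$ is separable. By the Riesz theorem, each minorant has the form
$\ell(x)=\ell(0)+\int\langle x_t,\mu(dt)\rangle$. For $u\in\Lambda$ and a continuous $\varphi\ge0$,
\[
F(0)\ge F(-R\varphi u)\ge\ell(0)-R\int\varphi\,d\langle u,\mu\rangle\qquad\text{for all }R>0 .
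\]
Hence $\int\varphi\,d\langle u,\mu\rangle\ge0$.\hfill$\Box$

\subsection{Main result}

Let $Y$ solve~\eqref{eq:X} with data $(Y_0,\wt K_1,\wt K_2,\wt b,\wt\sigma)$. A tilde marks every
object built from these data. For times $\tau=(\tau_1,\dots,\tau_j)$ with
$0<\tau_1\le\dots\le\tau_j\le T$, set
\[
\Gamma_\tau(s)=\big(K_2(\tau_i,s)K_2(\tau_l,s)\big)_{1\le i,l\le j}.
\]

\noindent$\rhd$ {\em Comparison assumption $(\mathcal Comp_\Lambda)$}. For every $x\in\R^d$ and
every $\tau$, the following hold for almost every $s\in(0,\tau_1)$, the null set being allowed to
depend on $x$ and $\tau$:
\begin{align}
K_1(\tau_1,s)\,b(s,x)&\leL\wt K_1(\tau_1,s)\,\wt b(s,x),\label{eq:compb}\\
\Gamma_\tau(s)\otimes\sigma\sigma^*(s,x)&\le\wt\Gamma_\tau(s)\otimes\wt\sigma\wt\sigma^*(s,x).
\label{eq:comps}
\end{align}

\noindent$\rhd$ {\em Convexity assumption $(\mathcal Conv_\Lambda)$}. Whenever $s\in[0,T]$,
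$\alpha\in[0,1]$ and $z\leL\alpha x+(1-\alpha)y$, there is $V\in\mathcal O(q)$ such that
\begin{align}
b(s,z)&\leL\alpha b(s,x)+(1-\alpha)b(s,y),\label{eq:convb}\\
\sigma\sigma^*(s,z)&\le AA^*,\qquad\text{where }A=\alpha\sigma(s,x)+(1-\alpha)\sigma(s,y)V.
\label{eq:convs}
\end{align}

\begin{Theorem}[Convex ordering]\label{t:main}
Let both equations satisfy the standing assumptions. Suppose that $(\mathcal Comp_\Lambda)$ holds
and that $(b,\sigma)$ or $(\wt b,\wt\sigma)$ satisfies $(\mathcal Conv_\Lambda)$. If
$X_0\preceq_\Lambda Y_0$, then $X\preceq_\Lambda Y$.
\end{Theorem}

To state the theorem of Jourdain and Pag\`es, we recall their conditions. The first four are
required for all $x$, all $\tau$ and all $0\le s<s'\le\tau_1$.
\begin{align*}
(\mathcal S^{disc})\quad&\text{Inequality~\eqref{eq:comps} holds.}\\
(\mathcal S^{int})\quad&\int_s^{\tau_1}\Gamma_\tau(u)\,du\otimes\sigma\sigma^*(s,x)
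\le\int_s^{\tau_1}\wt\Gamma_\tau(u)\,du\otimes\wt\sigma\wt\sigma^*(s,x).\\
(\mathcal B^{disc}_\Lambda)\quad&\text{Inequality~\eqref{eq:compb} holds.}\\
(\mathcal B^{int}_\Lambda)\quad&b(s,x)\int_s^{s'}K_1(\tau_1,u)\,du
\leL\wt b(s,x)\int_s^{s'}\wt K_1(\tau_1,u)\,du.\\
(\underline{\mathcal K})\quad&\text{The kernels $K_i(t,\underline s)$ satisfy the bound in
$(\mathcal K^{cont}_\theta)$ uniformly in $n$, and}\\
&\sup_{t\le T}\int_0^t|K_i(t,s)-K_i(t,\underline s)|^i\,ds\to0\ \text{ as }n\to\infty,\quad i=1,2.
\end{align*}

\begin{Corollary}[Jourdain--Pag\`es]\label{c:JP}
Let both equations satisfy the standing assumptions, with $(\mathcal K^{cont}_\theta)$ possibly
replaced by $(\underline{\mathcal K})$. Assume $(\mathcal S^{disc})$ or $(\mathcal S^{int})$.

\smallskip\noindent
$(a)$ Suppose that $K_1=\wt K_1$, that $b=\wt b$ is affine in $x$, and that $\sigma$ or $\wt\sigma$
satisfies the part~\eqref{eq:convs} of $(\mathcal Conv_{\{0\}})$. If $X_0\preceq_{cvx}Y_0$, then
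$X\preceq_{cvx}Y$.

\smallskip\noindent
$(b)$ Let $d=q=1$ and assume $(\mathcal B^{disc}_{\R_+})$ or $(\mathcal B^{int}_{\R_+})$. Suppose
that $b(s,\cdot)$ and $|\sigma(s,\cdot)|$ are convex and non-decreasing for all $s$, or that the same
is true of $\wt b$ and $|\wt\sigma|$. If $X_0\preceq_{icv}Y_0$, then $X\preceq_{icv}Y$.

\smallskip\noindent
$(c)$ Let $d=q=1$ and assume $(\mathcal B^{disc}_{\R_-})$ or $(\mathcal B^{int}_{\R_-})$. Suppose
that $-b(s,\cdot)$ and $|\sigma(s,\cdot)|$ are convex and non-increasing for all $s$, or that the
same is true of $-\wt b$ and $|\wt\sigma|$. If $X_0\preceq_{dcv}Y_0$, then $X\preceq_{dcv}Y$.
\end{Corollary}

\noindent{\bf Comments \& Remarks.} $\bullet$ Corollary~\ref{c:JP} contains every case
of~\cite[Theorem~1.11]{JP}. The H\"older--Lipschitz condition $(\mathcal{LH}_\gamma)$ assumed there
implies $(\mathcal Lip)$. Of the two lists of kernel assumptions there, one includes
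$(\mathcal K^{cont}_\theta)$ and the other implies $(\underline{\mathcal K})$. Our
$(\mathcal S^{disc})$ and $(\mathcal S^{int})$ are the conditions $(\mathcal{CK}^{disc}_2\sigma)$
and $(\mathcal{CK}^{int}_2\sigma)$ used there in $(a)$. In $(b)$ and $(c)$, one of two further
conditions is used instead. The first, $(\mathcal{CK}_2\sigma)$, is~\eqref{eq:comps} with $\sigma$
and $\wt\sigma$ evaluated at any time $s_0\le s$, and $s_0=s$ gives $(\mathcal S^{disc})$. The
second reads $K_2(t,s)|\sigma(s,x)|=\lambda(s,x)\wt K_2(t,s)|\wt\sigma(s,x)|$ with
$0\le\lambda\le1$. It also gives $(\mathcal S^{disc})$, since the left side of~\eqref{eq:comps} is
then $\lambda^2$ times the right side.

\smallskip\noindent
$\bullet$ Theorem~\ref{t:main} is more general. The coefficients need only be measurable in time,
$(\mathcal S^{disc})$ can be used without any assumption on discretized kernels, and monotone convex
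orders are allowed in any dimension.

\medskip
Convexity in the starting point, which is~\cite[Theorem~1.13]{JP} for the three cones above, follows
from the ordering theorem.

\begin{Corollary}[Convexity]\label{c:conv}
Make the standing assumptions and assume $(\mathcal Conv_\Lambda)$. Let $X^x$ be the solution
starting from $x\in\R^d$, and let $F:\C\to\R$ be convex and $\Lambda$-increasing with polynomial
growth. Then $x\mapsto\E F(X^x)$ is finite, convex and $\Lambda$-increasing.
\end{Corollary}

\section{Propagation of convexity and ordering for the scheme}\label{s:2}

Fix $n$ and let $E=(\R^d)^{n+1}$, with components indexed by $0,\dots,n$. Let $\V$ be the set of
Lipschitz, convex, $\Lambda$-increasing functions $f:E\to\R$. A Lipschitz function belongs to $\V$
if and only if
\begin{equation}\label{eq:V}
f(w)\le\alpha f(u)+(1-\alpha)f(v)\qquad\text{whenever }\alpha\in[0,1]\text{ and }
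w\leL\alpha u+(1-\alpha)v .
\end{equation}

\begin{Proposition}\label{p:disc}
Under the assumptions of Theorem~\ref{t:main}, for every $f\in\V$,
\[
\E f(\bar X_{t_0},\dots,\bar X_{t_n})\le\E f(\bar Y_{t_0},\dots,\bar Y_{t_n}).
\]
\end{Proposition}

\subsection{One step of the scheme}

Let $B(s,x)=\big(K_1(t_i,s)b(s,x)\big)_{0\le i\le n}\in E$, and let $J_s$ be the $(n+1)d\times d$
matrix obtained by stacking the blocks $K_2(t_i,s)I_d$, $0\le i\le n$. Following~\cite{JP}, we let
all the values of the scheme evolve together:
\[
\xi^k=(X_0,\dots,X_0)+\int_0^{t_k}B(s,\bar X_s)\,ds+\int_0^{t_k}J_s\,\sigma(s,\bar X_s)\,dW_s,
\qquad0\le k\le n.
\]
Since $K_1(t,s)=K_2(t,s)=0$ for $s\ge t$, we have $\xi^k_i=\bar X_{t_i}$ for $i\le k$. For
$x\in\R^d$, $u\in E$ and $f:E\to\R$ Lipschitz, define
\[
G_k(x)=\int_{t_k}^{t_{k+1}}B(s,x)\,ds+\int_{t_k}^{t_{k+1}}J_s\,\sigma(s,x)\,dW_s,\qquad
P_kf(u)=\E f\big(u+G_k(u_k)\big).
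\]
The vector $G_k(x)$ is Gaussian and independent of $\F_{t_k}$. By It\^o's isometry, $x\mapsto G_k(x)$
is Lipschitz from $\R^d$ to $L^1(\P)$, so $P_kf$ is Lipschitz. On $[t_k,t_{k+1})$, $\bar X$ equals
the $\F_{t_k}$-measurable vector $\xi^k_k$. Therefore the conditional law of $\xi^{k+1}-\xi^k$ given
$\F_{t_k}$ is the law of $G_k(x)$ taken at $x=\xi^k_k$. By induction, all the $\xi^k$ are integrable
and
\begin{equation}\label{eq:markov}
\E f(\xi^{k+1})=\E P_kf(\xi^k).
\end{equation}

We use the following classical fact. If $G$ and $G'$ are Gaussian vectors of $E$, then
\begin{equation}\label{eq:gauss}
\E G\leL\E G'\ \text{ and }\ \operatorname{Cov}G\le\operatorname{Cov}G'
\quad\Longrightarrow\quad\E f(G)\le\E f(G')\ \text{ for all }f\in\V .
\end{equation}
Indeed, $G'$ has the law of $G+H$, with $H$ Gaussian, independent of $G$, and $0\leL\E H$. Jensen's
inequality gives $\E f(G+H)\ge\E f(G+\E H)\ge\E f(G)$. Recall also that $\leL$ is preserved by
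integration, because $\Lambda$ is a closed convex cone.

\begin{Lemma}\label{l:step}
Let $f\in\V$ and $0\le k<n$.

\smallskip\noindent
$(a)$ Under $(\mathcal Comp_\Lambda)$, $P_kf\le\wt P_kf$.

\smallskip\noindent
$(b)$ If $(b,\sigma)$ satisfies $(\mathcal Conv_\Lambda)$, then $P_kf\in\V$.
\end{Lemma}
{\bf Proof.} All integrals below are over $(t_k,t_{k+1})$.

\smallskip\noindent
$(a)$ The mean and covariance of $G_k(x)$ are $\int B(s,x)\,ds$ and
$\int J_s\,\sigma\sigma^*(s,x)J_s^*\,ds$. Their blocks involving an index $i\le k$ vanish. The other
blocks of the second integrand form the matrix $\Gamma_\tau(s)\otimes\sigma\sigma^*(s,x)$ with
$\tau=(t_{k+1},\dots,t_n)$. So~\eqref{eq:comps} orders the covariances of $G_k(x)$ and $\wt G_k(x)$.
Their means are ordered by~\eqref{eq:compb}, used with $\tau_1=t_i$ for each $i>k$. Now
apply~\eqref{eq:gauss} to $u+G_k(u_k)$ and $u+\wt G_k(u_k)$.

\smallskip\noindent
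$(b)$ We check~\eqref{eq:V} for $P_kf$. Let $w\leL\alpha u+(1-\alpha)v$ and put
$(x,y,z)=(u_k,v_k,w_k)$. The matrix $V=V_s$ in~\eqref{eq:convs} can be chosen Borel in $s$. Indeed,
the least eigenvalue of $AA^*-\sigma\sigma^*(s,z)$ is Borel in $s$ and continuous in $V$ on the
compact set $\mathcal O(q)$, and any such function has a Borel maximizer $s\mapsto V_s$ (measurable
maximum theorem, \cite[Theorem~18.19]{AB}). Let $A_s$ be the corresponding matrix $A$, and set
\[
G'=\int B(s,y)\,ds+\int J_s\,\sigma(s,y)V_s\,dW_s .
\]
Since $V_sV_s^*=I_q$, $G'$ has the law of $G_k(y)$. The vector $\alpha G_k(x)+(1-\alpha)G'$ is
Gaussian. Its mean dominates that of $G_k(z)$, by~\eqref{eq:convb} and $K_1\ge0$. Its covariance
$\int J_sA_sA_s^*J_s^*\,ds$ dominates that of $G_k(z)$, by~\eqref{eq:convs}. By~\eqref{eq:gauss} and
the convexity of $f$,
\[
P_kf(w)\le\E f\Big(\alpha\big(u+G_k(x)\big)+(1-\alpha)(v+G')\Big)
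\le\alpha P_kf(u)+(1-\alpha)P_kf(v).\tag*{$\Box$}
\]

\subsection{Proof of Proposition~\ref{p:disc}}

We show by induction on $k$ that $\E f(\xi^k)\le\E f(\wt\xi^k)$ for all $f\in\V$. The case $k=n$ is
the proposition. The case $k=0$ follows from $X_0\preceq_\Lambda Y_0$, applied to
$x\mapsto f(x,\dots,x)$. Suppose the claim holds for some $k<n$. If $(b,\sigma)$ satisfies
$(\mathcal Conv_\Lambda)$, then~\eqref{eq:markov} and Lemma~\ref{l:step} give
\[
\E f(\xi^{k+1})=\E P_kf(\xi^k)\le\E P_kf(\wt\xi^k)\le\E\wt P_kf(\wt\xi^k)=\E f(\wt\xi^{k+1}).
\]
If $(\wt b,\wt\sigma)$ satisfies it instead, replace the middle term by
$\E\wt P_kf(\xi^k)$.\hfill$\Box$

\section{Passing to continuous time}\label{s:3}

\subsection{Proof of Theorem~\ref{t:main}}

By Proposition~\ref{p:approx}, $\|X\|_{\sup}$ and $\|Y\|_{\sup}$ are integrable. By
Lemma~\ref{l:test} and monotone convergence, it is enough to prove that $\E F_m(X)\le\E F_m(Y)$.
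Formula~\eqref{eq:Fm} makes sense for step paths too. With $I_k=\{t\in[0,T]:\underline t=t_k\}$, it
gives
\[
F_m(\bar X)=f(\bar X_{t_0},\dots,\bar X_{t_n}),\qquad\text{where}\quad
f(u)=\max_{j\le m}\Big(c_j+\sum_{k=0}^n\langle u_k,\mu_j(I_k)\rangle\Big).
\]
This $f$ belongs to $\V$, so $\E F_m(\bar X)\le\E F_m(\bar Y)$ by Proposition~\ref{p:disc}. Finally,
by Fubini's theorem and Proposition~\ref{p:approx},
\[
\E|F_m(X)-F_m(\bar X)|\le\sum_{j\le m}|\mu_j|([0,T])\ \sup_{t\le T}\E|X_t-\bar X_t|
\longrightarrow0\qquad\text{as }n\to\infty,
\]
and likewise for $Y$.\hfill$\Box$

\subsection{Proofs of the corollaries}

{\bf Proof of Corollary~\ref{c:JP}.} We check the assumptions of Theorem~\ref{t:main}, with
$\Lambda=\{0\}$, $\R_+$ and $\R_-$ in cases $(a)$, $(b)$ and $(c)$ respectively.

\smallskip\noindent$\rhd$ {\em Kernels}. Under $(\underline{\mathcal K})$, the triangle inequality
gives the bound in $(\mathcal K^{cont}_\theta)$ up to an error that vanishes as $n\to\infty$. So
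$(\mathcal K^{cont}_\theta)$ holds.

\smallskip\noindent$\rhd$ {\em Comparison}. Conditions $(\mathcal S^{disc})$ and
$(\mathcal B^{disc}_\Lambda)$ give~\eqref{eq:comps} and~\eqref{eq:compb} directly, and in case $(a)$
the latter is an equality. Under $(\mathcal S^{int})$, fix $\tau$ and $s<s+h\le\tau_1$. Apply the
condition to the times $(s+h,\tau_1,\dots,\tau_j)$ and delete the first block row and column. This
gives
\[
\frac1h\int_s^{s+h}\Gamma_\tau(u)\,du\otimes\sigma\sigma^*(s,x)
\le\frac1h\int_s^{s+h}\wt\Gamma_\tau(u)\,du\otimes\wt\sigma\wt\sigma^*(s,x).
\]
Letting $h\downarrow0$ yields~\eqref{eq:comps} at every Lebesgue point $s$ of the integrable function
$(\Gamma_\tau,\wt\Gamma_\tau)$, hence almost everywhere. In the same way,
$(\mathcal B^{int}_\Lambda)$ with $s'=s+h$ yields~\eqref{eq:compb} almost everywhere.

\smallskip\noindent$\rhd$ {\em Convexity}. In case $(a)$, \eqref{eq:convb} holds because $b$ is
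affine, and~\eqref{eq:convs} is assumed. In cases $(b)$ and $(c)$, say the assumption bears on
$(b,\sigma)$. Monotonicity and convexity give~\eqref{eq:convb}, and also
$|\sigma(s,z)|\le\alpha|\sigma(s,x)|+(1-\alpha)|\sigma(s,y)|$ for $z\leL\alpha x+(1-\alpha)y$. The
right side equals $|A|$ for a suitable sign $V=\pm1$, which gives~\eqref{eq:convs}.\hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary~\ref{c:conv}.} The functional $F$ is convex and locally bounded, hence
continuous, and $F(X^x)$ is integrable by Proposition~\ref{p:approx}. Let
$z\leL\alpha x+(1-\alpha)y$. Enlarge the space and $\F_0$ by an independent event $D$ of probability
$\alpha$. Then $Y=\mathbf 1_DX^x+\mathbf 1_{D^c}X^y$ solves~\eqref{eq:X}, and $z\preceq_\Lambda Y_0$
by Jensen's inequality. Theorem~\ref{t:main}, with the same kernels and coefficients on both sides,
gives
\[
\E F(X^z)\le\E F(Y)=\alpha\E F(X^x)+(1-\alpha)\E F(X^y).\tag*{$\Box$}
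\]

\appendix
\section{Proof of Proposition~\ref{p:approx}}\label{s:A}

Set $r=\frac{2\beta}{\beta-1}$ and $a=\theta\wedge\frac1r$, and fix any $p>1/a$. In particular
$p>2$. Constants $C$ may depend on $p$ and on the data, but not on $n$.

\medskip\noindent
{\sc Step 1} ({\em Change of probability}). Let $\rho=1+|X_0|$ and $\Q=c\,\rho^{1-p}\,\P$, where $c$
is the normalizing constant. The density is positive and $\F_0$-measurable. Hence $W$ is still an
$(\F_t)$-Brownian motion under $\Q$, and stochastic integrals are unchanged. Write $\|\cdot\|_p$ for
the norm of $L^p(\Q)$, while $\E$ still refers to $\P$. Then $\|X_0\|_p^p\le c\,\E\rho<+\infty$, and
H\"older's inequality gives, for every random vector $Z$,
\begin{equation}\label{eq:tilt}
\E|Z|\le(\E\rho)^{1-1/p}\big(\E[\rho^{1-p}|Z|^p]\big)^{1/p}=C\|Z\|_p .
\end{equation}

\noindent
{\sc Step 2} ({\em Contraction and increments}). For a progressively measurable $U$ with bounded
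paths, let $\Theta(U)_t$ be the right side of~\eqref{eq:X} with $U$ in place of $X$ in the
integrals. For $\lambda>0$ set $N(U)=\sup_{t\le T}e^{-\lambda t}\|U_t\|_p$.

Let $k_1,k_2,g$ be deterministic, and let $H,H'$ be progressively measurable with
$\|H_s\|_p+\|H'_s\|_p\le g(s)$. The Minkowski and Burkholder--Davis--Gundy inequalities give
\begin{equation}\label{eq:bdg}
\Big\|\int_0^Tk_1(s)H_s\,ds+\int_0^Tk_2(s)H'_s\,dW_s\Big\|_p
\le C\big(|k_1g|_{L^1}+|k_2g|_{L^2}\big).
\end{equation}
Since $\frac{\beta+1}{2\beta}+\frac1r=1$ and $\frac1{2\beta}+\frac1r=\frac12$, H\"older's inequality
and $(\mathcal K^{int}_\beta)$ give
\begin{equation}\label{eq:holder}
|K_1(t,\cdot)g|_{L^1}+|K_2(t,\cdot)g|_{L^2}\le C\,|g\mathbf 1_{[0,t]}|_{L^r}.
\end{equation}
Taking $g$ constant shows that $N(\Theta(0))<+\infty$. Taking $g(s)=2L\,N(U-U')e^{\lambda s}$ shows
that
\[
\|\Theta(U)_t-\Theta(U')_t\|_p\le C(\lambda r)^{-1/r}e^{\lambda t}N(U-U'),
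\]
with $C$ independent of $\lambda$. We fix $\lambda$ so large that
\begin{equation}\label{eq:contr}
N\big(\Theta(U)-\Theta(U')\big)\le\tfrac12N(U-U').
\end{equation}
Next, let $t\le t'$ and $k_i=K_i(t',\cdot)-K_i(t,\cdot)$. Using $(\mathcal K^{cont}_\theta)$ on
$[0,t)$, and~\eqref{eq:holder} at time $t'$ with $g=\mathbf 1_{[t,t']}$, we get
$|k_i|_{L^i}\le C(t'-t)^a$. Then~\eqref{eq:bdg} with $g$ constant yields
\begin{equation}\label{eq:incr}
\|\Theta(U)_{t'}-\Theta(U)_t\|_p\le C\big(1+N(U)\big)(t'-t)^a .
\end{equation}
As $ap>1$, Kolmogorov's criterion~\cite[Theorem~I.2.1]{RY} applies: a process $Z$ with
$\|Z_{t'}-Z_t\|_p\le C|t'-t|^a$ has a continuous modification, for which $\sup_t|Z_t-Z_0|$ belongs
to $L^p(\Q)$.

\medskip\noindent
{\sc Step 3} ({\em Existence, uniqueness and moments}). Set $U^0=0$, and let $U^{m+1}$ be the
continuous modification of $\Theta(U^m)$. By~\eqref{eq:contr}, the sequence $(U^m)$ is Cauchy for
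$N$. Its limit is adapted and inherits the increment bound from~\eqref{eq:incr}. So it has a
continuous modification, which is a solution by~\eqref{eq:contr}.

Now let $X$ be any solution. For $R>0$ put $D_t=\{\sup_{s\le t}|X_s|\le R\}$ and
$U_t=X_t\mathbf 1_{D_t}$. On $D_t$, the processes $U$ and $X$ agree on $[0,t]$. By the local property
of the It\^o integral, $\Theta(U)_t=X_t$ a.s.\ on $D_t$. Thus $|U_t|\le|\Theta(U)_t|$ a.s., and
\[
N(U)\le N(\Theta(0))+\tfrac12N(U).
\]
Since $U$ is bounded, $N(U)\le2N(\Theta(0))$. Letting $R\to\infty$ gives $N(X)<+\infty$. Uniqueness
now follows from~\eqref{eq:contr}. By~\eqref{eq:incr} and Kolmogorov's criterion,
$\|X\|_{\sup}\in L^p(\Q)$, so $\E\|X\|_{\sup}<+\infty$ by~\eqref{eq:tilt}. If $X_0$ is
deterministic, then $\Q=\P$, and $p$ may be taken arbitrarily large.

\medskip\noindent
{\sc Step 4} ({\em Convergence}). Equation~\eqref{eq:scheme} reads
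$\bar X_t=\Theta(\bar X)_{\underline t}$. In particular
$\bar X_{t_k}=\Theta(\bar X\mathbf 1_{[0,t_k)})_{t_k}$, so $N(\bar X)<+\infty$ by induction on $k$.
By~\eqref{eq:incr} and~\eqref{eq:contr},
\[
\|X_t-\bar X_t\|_p\le\|X_t-X_{\underline t}\|_p
+\|\Theta(X)_{\underline t}-\Theta(\bar X)_{\underline t}\|_p
\le Cn^{-a}+\tfrac12e^{\lambda t}N(X-\bar X).
\]
Hence $N(X-\bar X)\le2Cn^{-a}$, and~\eqref{eq:tilt} gives
$\sup_{t\le T}\E|X_t-\bar X_t|\to0$.\hfill$\Box$

\end{document}
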